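# Exact Carnot Efficiency in One Shot: Which Heat Baths Allow It

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-shot engines built from semi-local thermal operations reach the Carnot efficiency when the degeneracies of their baths are assumed to grow exponentially. No Gibbs density matrix satisfies this assumption exactly, and finite baths cannot deliver work with certainty. Here we remove the assumption and compute the least failure probability of the Carnot step for any two equilibrium baths, finite or infinite. It vanishes if, and only if, the transferred entropy $s$ belongs to a countable group attached to each bath. Two chains of thermal qubits meet this condition. For them we construct an engine that runs in finite time, never fails, has no fluctuations and has exactly the Carnot efficiency. We also show that reversible work, even when it fluctuates, requires baths of the kind that can embezzle entanglement. For baths of dimensions $d_1$ and $d_2$, the optimal failure probability is asymptotically $s(1/\ln d_1+1/\ln d_2)$.

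## I. Introduction

Carnot's theorem limits the efficiency of an engine working between temperatures $T_1>T_2$ to $\eta_C=1-T_2/T_1$. Pusz and Woronowicz derived this limit for quantum baths of any size [1]. It is usually regarded as a value that a sequence of engines can approach. Whether one engine can reach it, while delivering a definite amount of work in every run, is a different question.

Bera, Lewenstein and Bera proposed such an engine using semi-local thermal operations (SLTOs) [2], and it was later run at maximum power [3]. Following Ref. [4], both works postulate bath degeneracies with $g(E+e)\approx g(E)e^{\beta e}$, and then use this relation as an equality. The equality makes the partition function diverge, and the general construction comes with no error estimate. The concrete two-oscillator model of Ref. [3] has a failure probability that, at fixed temperatures, vanishes only when the work does.

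Results that account for the size of the baths point the other way. Woods, Ng and Wehner proved that finite-dimensional baths cannot deliver work with certainty [5]. Finite baths also impose corrections on mean dissipation [6,7], which interactions can reduce [8]. Other single-shot [9] and finite-power [10] engines reach $\eta_C$ asymptotically. These works do not decide whether genuine equilibrium baths can support an exact Carnot engine.

In this work we show that they can, and we identify all baths that support the engine of Ref. [2]. We find its optimal failure probability for arbitrary baths (Theorem 3). For homogeneous baths we decide when any cyclic engine attains $\eta_C$ (Theorem 4), and for general baths we find an obstruction in the form of an index (Theorem 5). We then obtain the sharp finite-size law (Theorem 6) and an explicit error-free engine (Theorem 7).

## II. Results

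We set $k_B=\hbar=1$ and $\beta_x=1/T_x$, with $\beta_1<\beta_2$.

### A. Heat baths and engine operations

A bath $B_x$ is a von Neumann algebra $\mathcal M_x$ with separable predual, together with a time evolution and a faithful normal $\beta_x$-KMS state $\omega_x$ [11]. This includes Gibbs density matrices, infinite lattices and fields. In the GNS representation the state is a vector $\Omega_x$, and the evolution has a generator $L_x$ with $L_x\Omega_x=0$. We put $K_x=\beta_xL_x$, so that $e^{-K_x}$ is the modular operator. We also write $\mathcal M=\mathcal M_1\otimes\mathcal M_2$, $\omega=\omega_1\otimes\omega_2$ and $\Omega=\Omega_1\otimes\Omega_2$.

For a Gibbs density matrix $\gamma_x$, one has $\Omega_x=\gamma_x^{1/2}$ and $L_x=[H_{B_x},\,\cdot\,]$. The distribution of $L_x$ after an operation is then that of the energy gained by the bath between two measurements. As is standard [12], we use $-L_x$ as the heat drawn from any bath.

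In the engine of Ref. [2], the working system and battery pass from one product of energy eigenstates, $|i\rangle$, to another, $|f\rangle$. Their parts attached to $B_x$ gain the energy $Q_x$, where

$$\beta_1Q_1=-\beta_2Q_2=s>0,\qquad W=Q_1+Q_2=(T_1-T_2)s. \tag{1}$$

Thus $W/Q_1=\eta_C$ whenever the transition occurs.

**Definition 1 (Carnot step).** *An SLTO is a unitary, with entries in $\mathcal M$, that acts on the baths, system and battery and conserves the total energy and the $\beta$-weighted energy. The bath energies are represented by $L_x$. We denote by $\varepsilon(s)$ the least probability with which an SLTO fails to take $|i\rangle$ to $|f\rangle$.*

Since $\beta_1\ne\beta_2$, an SLTO $U$ conserves the energy of each side separately. Hence $v=\langle f|U|i\rangle$ is a contraction in

$$\mathcal E_s=\{a\in\mathcal M:\ e^{i(tK_1+uK_2)}ae^{-i(tK_1+uK_2)}=e^{is(u-t)}a\ \ \forall t,u\},$$

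and the success probability is $\omega(v^\dagger v)$. Conversely, a partial isometry $v\in\mathcal E_s$ defines a coupling of the form used in Ref. [3],

$$H_{\rm int}=\lambda\,(v\otimes|f\rangle\langle i|+v^\dagger\otimes|i\rangle\langle f|). \tag{2}$$

After the time $\pi/2\lambda$, it generates an SLTO with $\langle f|U|i\rangle=-iv$.

Our converse results cover a wider class of engines.

**Definition 2 (Cycle).** *A cycle consists of a finite-dimensional machine in a full-rank state $\rho$, and an isometry $V\in\mathcal M\otimes M_n(\mathbb C)$ that returns the marginal of the machine to $\rho$. The heats are assumed integrable, with means $\bar Q_x$, and the work is $\bar Q_1+\bar Q_2$. The cycle is* reversible *if $\beta_1\bar Q_1+\beta_2\bar Q_2=0$. It is* perfect *if the heats take the values in Eq. (1) with certainty.*

Any cyclic driving that restores the machine is of this form, with $V$ unitary. So is any catalytic Carnot step that never fails, with $V=\langle f|U|i\rangle$ restricted to the support of the catalyst. The machine may end up correlated with the baths. A cycle with positive work has efficiency $\eta_C$ exactly when it is reversible.

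### B. Baths that allow the Carnot efficiency

For a Gibbs density matrix with degeneracies $g_x$, define the *degeneracy ratio*

$$R_x(s)=g_x(E+s/\beta_x)/g_x(E),$$

where the energy $E$ is thermally distributed. In the Method we extend this random variable to every bath. The postulate of Ref. [2] holds exactly on the set

$$G_x=\{s\in\mathbb R:\ R_x(s)=e^s\text{ almost surely}\}.$$

**Theorem 3 (Optimal Carnot step).** *For any two baths,*

$$\varepsilon(s)=\mathbb E\,\big[1-R_1(-s)R_2(s)\big]_+ , \tag{3}$$

*where the two ratios are independent. A coupling of the form (2) attains this value. Each $G_x$ is a countable subgroup of $\mathbb R$, and the following are equivalent:*

*(a) $\varepsilon(s)=0$;*

*(b) some perfect cycle, with any machine, delivers the work $(T_1-T_2)s$;*

*(c) $s\in G_1\cap G_2$.*

The criterion concerns each bath separately. Neither the other bath nor a catalyst can make a perfect cycle possible when one bath fails it. For two oscillators of frequencies $s/\beta_x$, Eq. (3) gives $\varepsilon=1-e^{-s}$. The model of Ref. [3] therefore cannot be improved without changing its baths.

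Call a bath *homogeneous* if only scalars are fixed by all the automorphisms that preserve its state. Every translation-invariant pure phase of a quantum spin lattice is homogeneous [11].

**Theorem 4 (Zero–one law).** *For homogeneous baths, $G_x$ is the set of eigenvalues of $K_x$. Moreover, $\varepsilon(s)=0$ for $s\in G_1\cap G_2$, and $\varepsilon(s)=1$ otherwise. A cycle with positive work and efficiency $\eta_C$ exists if, and only if, $G_1\cap G_2\neq\{0\}$.*

Thus one sharp spectral line in each bath, with frequencies in the ratio $T_1/T_2$, is necessary and sufficient. The lines may be arbitrarily weak.

For example, local spin flips change the energy of the zero-field Ising model on a hypercubic lattice by multiples of $4J$. In a translation-invariant pure phase this gives $G=4\beta J\mathbb Z$. Two such baths support a perfect cycle exactly when $\beta_1J_1/\beta_2J_2$ is rational.

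Without homogeneity, reversible cycles are constrained by the *flow of weights*. This is a classical dynamical system canonically attached to a von Neumann algebra [13]. Van Luijk, Stottmeister, Werner and Wilming showed that a factor has a state that embezzles entanglement exactly when this flow has an invariant normal state [14].

**Theorem 5 (Reversible work requires embezzling baths).** *If a reversible cycle delivers nonzero work, the flows of weights of $\mathcal M_1$ and $\mathcal M_2$ both have an invariant normal state. In particular, neither algebra is semifinite, so neither bath is described by a Gibbs density matrix, even an infinite-dimensional one.*

*Conversely, let $\mathcal M_1$ and $\mathcal M_2$ be hyperfinite factors with this property. For every $s>0$ they carry time evolutions and KMS states with $\varepsilon(s)=0$.*

### C. Finite baths

With finite baths the Carnot step must sometimes fail. The next theorem determines how rarely.

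**Theorem 6 (Sharp finite-size law).** *For baths of dimensions at most $d_x\ge3$, with arbitrary Hamiltonians,*

$$\varepsilon(s)\ge\sum_{x=1,2}\frac{s\,(1-1/\ln d_x)^2}{\ln d_x+\ln\ln d_x+2s}. \tag{4}$$

*For fixed $s$ and $d=\min(d_1,d_2)\to\infty$, the infimum over all such baths is*

$$\varepsilon_{\min}=s\left(\frac1{\ln d_1}+\frac1{\ln d_2}\right)\left[1+O\!\left(\frac{\ln\ln d}{\ln d}\right)\right]. \tag{5}$$

Under the coupling (2), a failed run stays in $|i\rangle$ and exchanges no heat. The register then carries the entropy of the record of success or failure, so this step is not a cycle in the sense of Definition 2. Theorems 3–6 are proved in the Supplementary Information.

### D. Attaining the Carnot efficiency exactly

Let $B_x$ be a chain of non-interacting qubits with gap $\nu_x=s/\beta_x$. Each qubit in either chain is excited with probability $p=1/(1+e^s)$. Let $D_n$ be the number of excitations among the first $n$ hot qubits, minus the number among the first $n$ cold qubits. It is a symmetric random walk with steps $0,\pm1$.

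At this resonance, swapping a fixed number of qubits between the chains gives no mean work. Our engine swaps them *up to the first site at which the hot chain is ahead*.

**Theorem 7 (An error-free Carnot engine).** *For infinite chains, this rule defines a unitary $V\in\mathcal E_s$. With the coupling (2), it delivers the work $\nu_1-\nu_2$ with certainty, at efficiency $\eta_C$, and leaves the baths in the state $\omega$. For chains of $N$ qubits, its truncation is an optimal SLTO for every $N$, with failure probability*

$$\varepsilon_N=\Pr(D_N\in\{0,1\})\sim[\pi Np(1-p)]^{-1/2}. \tag{6}$$

*Proof.* Let $\Pi_n^\pm$ project onto the configurations in which the walk first reaches $\pm1$ at step $n$. Let $S_n$ swap the first $n$ hot qubits with the first $n$ cold ones. The swap reflects the walk, so $S_n\Pi_n^+S_n=\Pi_n^-$. Hence

$$V_N=\sum_{n\le N}S_n\Pi_n^+$$

is a partial isometry, with $V_N^\dagger V_N=\sum_{n\le N}\Pi_n^+$ and $V_NV_N^\dagger=\sum_{n\le N}\Pi_n^-$. Each term moves exactly one net excitation from $B_1$ to $B_2$, so $V_N\in\mathcal E_s$.

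By the reflection principle, the walk reaches $1$ within $N$ steps with probability $\Pr(D_N\ge1)+\Pr(D_N\ge2)$. By symmetry this equals $1-\varepsilon_N$, and the same holds for $-1$. The local limit theorem gives the asymptotics in Eq. (6). Optimality follows from the bound (S4) below, whose right side equals $\varepsilon_N$ for these chains.

Since $\varepsilon_N\to0$ and $\omega$ is faithful and normal, $\sum_n\Pi_n^+=\sum_n\Pi_n^-=1$. Thus $V_N$ converges strongly to a unitary $V\in\mathcal E_s$. It commutes with $K_1+K_2$, so the KMS condition gives $\omega(V^\dagger aV)=\omega(a)$ for all $a\in\mathcal M$. ∎

The same baths can therefore be used any number of times. This is consistent with energy conservation. A hot chain of $N$ qubits loses the mean energy $(1-\varepsilon_N)\nu_1$, but a shift by one quantum becomes undetectable against its fluctuations as $N\to\infty$. Perfect embezzlement of entanglement is an analogous effect [15].

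Stopping rules are familiar from gambling demons [16]. Here the stopping site can be read from the final configuration, so no record has to be stored or erased.

Certainty of the work does not need exact resonance. If $\beta_1\nu_1<\beta_2\nu_2$, the walk drifts upward and $V$ is still an isometry. The same device then runs without failure at efficiency $1-\nu_2/\nu_1$.

## III. Discussion

The Carnot step of Ref. [2] can be made exact, but large baths alone do not guarantee this. Homogeneous baths without a common resonance admit no reversible engine at all, whereas two matched qubit chains admit a perfect one.

The results have limits. The coupling in Theorem 7 is bounded, but it acts on an unbounded number of qubits, and we do not claim a local implementation. The positive failure probabilities in Eqs. (3)–(6) are optimal for the step in Definition 1, which has no mixed catalyst. For fluctuating cycles between inhomogeneous baths in prescribed states, Theorem 5 gives only a necessary condition.

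Altogether, we have obtained:

- a finite-time engine with exactly the Carnot efficiency and zero failure probability;
- the optimal failure probability for every pair of baths, and all baths for which it vanishes;
- a link between reversible work and embezzlement of entanglement;
- the optimal finite-size law, including its constant.

## IV. Method

### A. The degeneracy ratio of an arbitrary bath

We count states with the centre-valued dimension of a module, using families similar to Pimsner–Popa bases [17]. Drop the bath index and set

$$\mathcal M(s)=\{a:\ e^{itK}ae^{-itK}=e^{ist}a\ \ \forall t\},\qquad\mathcal N=\mathcal M(0).$$

The KMS condition gives

$$\omega(ay)=e^{-s}\omega(ya)\qquad\text{for } a\in\mathcal M(s)\text{ and all }y. \tag{7}$$

Thus $\omega$ is a faithful trace on $\mathcal N$. The centre $\mathcal Z$ of $\mathcal N$, with the state $\omega$, is a probability space that generalizes the set of energy shells. The centre-valued trace $\mathcal T:\mathcal N\to\mathcal Z$ generalizes the microcanonical average, and $\omega\circ\mathcal T=\omega$.

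Let $P_s$ project onto the closed span of the ranges of all $a\in\mathcal M(s)$. It lies in $\mathcal Z$, because $\mathcal N\mathcal M(s)=\mathcal M(s)$. A *frame* is a countable family $u_i\in\mathcal M(s)$ with $\sum_iu_iu_i^\dagger=P_s$.

Any maximal family of nonzero partial isometries in $\mathcal M(s)$ with orthogonal ranges is a frame. Otherwise $(1-\sum_iu_iu_i^\dagger)a\ne0$ for some $a\in\mathcal M(s)$, and its polar part would enlarge the family. We define

$$R(s)=\sum_i\mathcal T(u_i^\dagger u_i). \tag{8}$$

For a Gibbs density matrix this equals $g(E+s/\beta)/g(E)$ on the shell $E$. In general it has the following properties.

**(P1) Independence of the frame.** For $a\in\mathcal M(s)$ we have $u_i^\dagger a\in\mathcal N$, so

$$\mathcal T(a^\dagger a)=\sum_i\mathcal T(a^\dagger u_iu_i^\dagger a)=\sum_i\mathcal T(u_i^\dagger aa^\dagger u_i). \tag{9}$$

Summing over the members $a$ of a second frame shows that both frames give the same $R(s)$.

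**(P2) Mean value.** By Eq. (7), $\mathbb E\,R(s)=e^s\omega(P_s)\le e^s$.

**(P3) The set $G$ is a countable group.** Suppose $P_s=1$. For $z\in\mathcal Z$, put $\theta_s(z)=\sum_iu_izu_i^\dagger\in\mathcal N$. Since $z$ commutes with $u_i^\dagger a$,

$$\theta_s(z)\,a=az\qquad\text{for } a\in\mathcal M(s). \tag{10}$$

It follows that $[\theta_s(z),y]\,a=0$ for $y\in\mathcal N$, so $\theta_s(z)\in\mathcal Z$. Equation (7) gives $\omega(\theta_s(z))=e^{-s}\omega(zR(s))$. With (P2), this shows that $s\in G$ if, and only if, $P_s=1$ and $\theta_s$ preserves $\omega$.

Clearly $0\in G$. If $s,s'\in G$, the products of their frames form a frame with $P_{s+s'}=1$, and $\theta_{s+s'}=\theta_s\theta_{s'}$. Hence $s+s'\in G$.

Next, let $s\in G$. Since $u_i^\dagger\in\mathcal M(-s)$, we have $u_i(1-P_{-s})=0$. Then $R(s)(1-P_{-s})=0$, so $P_{-s}=1$. The adjoint of Eq. (10) for $-s$ gives $u_i\theta_{-s}(z)=zu_i$. Thus $\theta_s\theta_{-s}$ is the identity, $\theta_{-s}$ preserves $\omega$, and $-s\in G$.

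Finally, every element of $G$ is an eigenvalue of $K$ on a separable Hilbert space, so $G$ is countable.

**(P4) Two baths.** The construction of frames and (P1) apply equally to $\mathcal E_s$, with the algebra $\mathcal E_0=\mathcal N_1\otimes\mathcal N_2$ and $\mathcal T=\mathcal T_1\otimes\mathcal T_2$. Applying a normal functional to the second factor of $a\in\mathcal E_s$ gives an element of $\mathcal M_1(-s)$. Hence $(P_{1,-s}\otimes1)a=a$, and likewise $(1\otimes P_{2,s})a=a$. Tensor products of frames for $\mathcal M_1(-s)$ and $\mathcal M_2(s)$ therefore form a frame for $\mathcal E_s$. Its ratio is $R=R_1(-s)\otimes R_2(s)$.

### B. Reversible cycles

For a cycle, write $\varphi=\omega\otimes\rho$ and $\Phi=\Omega\otimes\rho^{1/2}$. The heat statistics are evaluated in the vector $V\Phi$.

**Lemma 8.** *In a reversible cycle, $V$ is unitary and is fixed by the modular group of $\varphi$.*

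*Proof.* The modular operator of $\varphi$ is $e^{-K}$, with $K=K_1+K_2+K_C$ and $K_C=-[\ln\rho,\,\cdot\,]$. Because $V$ is an isometry that restores $\rho$, the mean of $K_C$ in $V\Phi$ is zero. Reversibility then gives $\langle K\rangle=0$. The modular relation gives $\langle e^{-K}\rangle=\|V^\dagger\Phi\|^2$. Therefore

$$0\le\langle e^{-K}-1+K\rangle=\varphi(VV^\dagger)-1\le0.$$

Hence $VV^\dagger=1$ and $KV\Phi=0$. Since $\Phi$ is separating, the modular group fixes $V$. ∎

# Supplementary Information

## I. The optimal Carnot step

*Proof of Theorem 3.* Let $R=R_1(-s)\otimes R_2(s)$, as in (P4).

**Upper bound on the success probability.** For a contraction $a\in\mathcal E_s$ we have $\mathcal T(a^\dagger a)\le1$. Equation (9) also gives $\mathcal T(a^\dagger a)\le R$. Hence $\omega(a^\dagger a)\le\mathbb E\min\{1,R\}$.

**Attainment.** Order the partial isometries of $\mathcal E_s$ by extension. Chains have strong limits, so there is a maximal element $v$. Then

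$$(1-vv^\dagger)\,\mathcal E_s\,(1-v^\dagger v)=0,$$

since the polar part of a nonzero element of this space could be added to $v$.

Let $z$ be the central support of $1-v^\dagger v$ in $\mathcal E_0$. Because $\mathcal E_s\mathcal E_0=\mathcal E_s$, we get $(1-vv^\dagger)\mathcal E_sz=0$. Complete $v$ to a frame of partial isometries with orthogonal ranges. Each added member $u$ satisfies $uz=0$, so $zR=z\mathcal T(v^\dagger v)$. On the complement of $z$ we have $(1-z)\mathcal T(v^\dagger v)=1-z$. Thus $\mathcal T(v^\dagger v)\ge\min\{1,R\}$, which proves Eq. (3).

**(a)⇔(c).** By Eq. (3), (a) means $R\ge1$ almost surely. By (P2), $\mathbb ER\le e^{-s}e^s=1$. So (a) forces $R=1$ almost surely, with equality in (P2) for both baths. Independent random variables whose product is $1$ are constant. Hence $R_1(-s)=e^{-s}$ and $R_2(s)=e^s$, which is (c) by (P3). The converse follows from (P3) and Eq. (3).

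**(a)⇔(b).** If (a) holds, the optimal $v$ is an isometry. It defines a perfect cycle with $n=1$.

Conversely, take a perfect cycle. Then $V\Phi$ is a joint eigenvector with $K_1=-s$ and $K_2=s$. Since $\Phi$ is separating, every entry $V_{jk}$ lies in $\mathcal E_s$. Using $V^\dagger V=1$, Eq. (9) and $VV^\dagger\le1$, we obtain

$$n=\sum_{j,k}\mathcal T(V_{jk}^\dagger V_{jk})=\sum_{i,j}\mathcal T\big(u_i^\dagger(VV^\dagger)_{jj}u_i\big)\le nR.$$

Thus $R\ge1$, which is (a). ∎

## II. Homogeneous baths

*Proof of Theorem 4.* For a single bath, $\mathcal M(s)\ne0$ exactly when $s$ is an eigenvalue of $K$. One direction is immediate. For the other, take a weak cluster point $a_s$ of the time averages of $e^{-ist}e^{itK}ae^{-itK}$. It lies in $\mathcal M(s)$. By the mean ergodic theorem, $a_s\Omega$ is the projection of $a\Omega$ onto the eigenspace, which is nonzero for some $a$.

An automorphism that preserves the state commutes with the modular group and with $\mathcal T$, and it maps frames to frames. By (P1) it fixes $R(s)$, and it also fixes $P_s$. For a homogeneous bath both are therefore scalars. Now (P2) gives $R(s)=e^s$ if $s$ is an eigenvalue, and $R(s)=0$ otherwise. Theorem 3 yields the values of $\varepsilon(s)$, and a perfect cycle whenever $G_1\cap G_2\ne\{0\}$.

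It remains to take $G_1\cap G_2=\{0\}$ and show that a reversible cycle delivers no work. In an eigenbasis of $\rho$, Lemma 8 gives

$$(K_1+K_2)V_{jk}\Omega=(\ln\rho_j-\ln\rho_k)V_{jk}\Omega.$$

Eigenvectors of $K_1+K_2$ lie in the closed span of products of eigenvectors, because a convolution with a continuous measure is continuous.

The rational spans of the groups $G_1$ and $G_2$ meet only in $0$. Hence there is a $\mathbb Q$-linear map $h:\mathbb R\to\mathbb R$ that is the identity on $G_1$ and zero on $G_2$. Consequently

$$K_1V_{jk}\Omega=[h(\ln\rho_j)-h(\ln\rho_k)]V_{jk}\Omega.$$

Both marginals of the distribution $\pi_{jk}=\rho_k\,\omega(V_{jk}^\dagger V_{jk})$ equal $(\rho_j)$, since the machine is restored. Therefore

$$-\beta_1\bar Q_1=\sum_{j,k}\pi_{jk}[h(\ln\rho_j)-h(\ln\rho_k)]=0.$$

Reversibility gives $\bar Q_2=0$ as well. ∎

## III. Reversible work as an index

The argument adapts Kitaev's flow of a unitary across a cut [18]. Related spectral flows for KMS states appear in Ref. [19].

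*Proof of Theorem 5.* Let $r$ be the coordinate on $L^2(\mathbb R)$. Let $\mathcal C$ be the algebra generated by $\mathcal M_1$ and the bounded functions of $k=K_1+r$. This is the crossed product of $\mathcal M_1$ by its modular group. The dual action $\vartheta_u$ fixes $\mathcal M_1$ and sends $k$ to $k+u$. Its restriction to the centre of $\mathcal C$ is the flow of weights.

Extend $\vartheta$ trivially to $\mathcal C\otimes\mathcal M_2\otimes M_n(\mathbb C)$. On this algebra, the dual weight of $\varphi$ is

$$\Psi(y)=\int du\,\langle\Phi\otimes\xi|\vartheta_u(y)|\Phi\otimes\xi\rangle,\qquad y\ge0,$$

where $\xi\in L^2(\mathbb R)$ is any unit vector. We use three standard facts [13]:

- $\Psi$ is normal, faithful, semifinite and $\vartheta$-invariant.
- Its modular group extends that of $\varphi$, and fixes $k$ and the centre.
- $\Psi(y^\dagger y)=\Psi(yy^\dagger)$ whenever $y$ is fixed by that group.

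For a positive central $z\in\mathcal C$ and Borel sets $A,B\subseteq\mathbb R$, define

$$F_z(A\to B)=\Psi\big(z\,1_A(k)V^\dagger1_B(k)V1_A(k)\big)=\Psi\big(z\,1_B(k)V1_A(k)V^\dagger1_B(k)\big).$$

The two expressions agree by Lemma 8 and the facts above. They show that $F_z$ is additive in each set. Since $V$ is unitary,

$$F_z(I\to\mathbb R)=F_z(\mathbb R\to I)=\Psi(z1_I(k)), \tag{S1}$$

and this is finite for a bounded interval $I$. From $K_1\Phi=0$ and the formula for $\Psi$,

$$F_1(A\to B)=\int_Adr\,\Pr(r+K_1\in B), \tag{S2}$$

where the probability is evaluated in $V\Phi$.

Now let $A_c=(c,\infty)$ and $B_c=(-\infty,c]$. The net flow across the cut $c$ is

$$J_c(z)=F_z(A_c\to B_c)-F_z(B_c\to A_c).$$

For $z=1$, Eq. (S2) shows that the two terms are $\mathbb E(-K_1)_+$ and $\mathbb E(K_1)_+$. Both are finite. Hence $J_c$ extends to a bounded normal functional on the centre, with

$$J_c(1)=\beta_1\bar Q_1.$$

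For $c<c'$ and $I=(c,c']$, additivity and Eq. (S1) give

$$J_c(z)-J_{c'}(z)=F_z(I\to\mathbb R\setminus I)-F_z(\mathbb R\setminus I\to I)=0.$$

Invariance of $\Psi$ gives $J_{c-u}(\vartheta_u(z))=J_c(z)$. Thus $J_0$ is invariant under the flow of weights.

A reversible cycle with nonzero work has $\bar Q_1\ne0$, so $J_0\ne0$. Its normalized absolute value is an invariant normal state. The same argument applies to $B_2$. For a semifinite algebra the flow is translation on $Z(\mathcal M_1)\otimes L^\infty(\mathbb R)$, which has no such state.

For the converse we use a theorem of Haagerup and Musat [20]. A hyperfinite factor whose flow of weights has an invariant normal state contains the hyperfinite $\mathrm{III}_1$ factor as the range of a normal conditional expectation. We can make this expectation faithful by compressing to its support, since every nonzero corner of a type III factor is isomorphic to the factor.

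The hyperfinite $\mathrm{III}_1$ factor is the tensor product of two qubit-chain algebras with $\beta\nu=s$ and $\beta\nu=\sqrt2\,s$. So each $\mathcal M_x$ has a faithful normal expectation onto the chain of Theorem 7. Compose it with the thermal state of that chain, and define the time evolution by rescaling the resulting modular group. By Takesaki's theorem [13], this evolution restricts to that of the chain. The unitary of Theorem 7 then lies in $\mathcal E_s$. ∎

## IV. The finite-size law

*Proof of Theorem 6.* Let $X_x\ge0$ be the value of $-\ln\gamma_x$ in the state $\gamma_x$, and let $p_x$ be its distribution. On the shell $X_x=y$ we have $R_x(s)=e^sp_x(y+s)/p_x(y)$. Equation (3) becomes a total variation distance,

$$\varepsilon(s)=d_{\rm TV}\big[(X_1-s,X_2),\,(X_1,X_2-s)\big]. \tag{S3}$$

**Lower bound.** Let $q_x$ be the distribution of $\lfloor X_x/s\rfloor$. Define

$$m_x(j)=\frac{q_x(j)+q_x(j+1)}2,\qquad t_x(j)=\frac{q_x(j+1)-q_x(j)}{m_x(j)}.$$

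Regard $t_x$ as a random variable under the probability distribution $m_x$, with $t_1$ and $t_2$ independent. Rounding cannot increase the distance in Eq. (S3), so

$$\varepsilon(s)\ge\tfrac12\sum_{j,l}|q_1(j+1)q_2(l)-q_1(j)q_2(l+1)|=\tfrac12\,\mathbb E|t_1-t_2|.$$

Let $C_x$ be the cumulative distribution function of $t_x$. The usual energy-distance identity reads

$$\mathbb E|t_1-t_2|=\int\big[C_1(1-C_1)+C_2(1-C_2)+(C_1-C_2)^2\big].$$

For each bath, dropping the index,

$$\int C(1-C)=\sum_{j<l}m(j)m(l)\,|t(j)-t(l)|\ge\sum_{j<l}m(j)m(l)\,[t(j)-t(l)].$$

The sums telescope: $\sum_{j<l}m(j)t(j)=q(l)$ at fixed $l$, and $\sum_{l>j}m(l)t(l)=-q(j+1)$ at fixed $j$. The right side is therefore $2\sum_jm(j)^2$. We conclude that

$$\varepsilon(s)\ge\sum_jm_1(j)^2+\sum_jm_2(j)^2. \tag{S4}$$

For the chains of Theorem 7, $q_1=q_2$ is a shifted binomial distribution. The right side is then $\Pr(D_N=0)+\Pr(D_N=1)$, as used there.

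In general, put $\ell=\ln d_x$. There are at most $d_x$ levels, so

$$\Pr(X_x>\ell+\ln\ell)\le d_xe^{-\ell-\ln\ell}=1/\ell.$$

Thus $m_x$ has mass at least $1-1/\ell$ on at most $(\ell+\ln\ell)/s+2$ integers. The Cauchy–Schwarz inequality and Eq. (S4) give Eq. (4).

**Upper bound.** We use exponentially degenerate levels, as Ref. [8] does for erasure, here with nearly equal weight on every shell. Give $B_x$ the energies $js/\beta_x$ with degeneracies $\lceil n^2e^{js}\rceil$, for $j=0,\dots,n-1$.

The Boltzmann weight of shell $j$ is $n^2+r_j$, with $0\le r_j<1$. The partition function is at least $n^3$. Hence

$$d_{\rm TV}(X_x-s,X_x)\le\frac{n^2+\sum_jr_j}{n^3}\le\frac1n+\frac1{n^2}.$$

The dimension is at most $2n^3e^{ns}$, so we may choose $n=n_x$ with $n_xs=\ln d_x-O(\ln\ln d_x)$. The triangle inequality in Eq. (S3) gives

$$\varepsilon(s)\le\sum_{x=1,2}\left(\frac1{n_x}+\frac1{n_x^2}\right).$$

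Together with Eq. (4), this proves Eq. (5). ∎
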